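\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defini}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ol}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
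\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}

\title[Torsion cycles on products of K3 surfaces]{Hecke correspondences and torsion cycles on products of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Chow group of one-cycles on the product of two very general complex K3 surfaces of the same degree contains infinitely many copies of~$\QQ/\ZZ$. We also prove that the Hilbert schemes of $n\geq2$ points on a K3 surface with totally real endomorphism field have infinite unramified cohomology modulo every prime. The classes come from Hecke correspondences, and we tell them apart by the action of inertia groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the following finiteness question, for varieties built from K3 surfaces.

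\begin{question}\label{Q}
Let $X$ be a smooth projective complex variety and $\ell$ a prime. Are the groups $\CH^i(X)[\ell]$ and $H^i_{\nr}(X,\ZZ/\ell)$ finite?
\end{question}

The first group is the $\ell$-torsion of the Chow group of codimension~$i$ cycles. The second is unramified cohomology, for which see~\cite{BO,CT} or~\S\ref{sec:unram}. Our reference for K3 surfaces is~\cite{Hu}.

\subsection{Main results}
Let $\mathcal F_{2d}$ be the moduli space of primitively polarised K3 surfaces of degree~$2d$. We call a pair $(S_1,S_2)$ of such complex surfaces \emph{very general} if its point in $\mathcal F_{2d}\times\mathcal F_{2d}$ lies on no proper subvariety defined over~$\ol\QQ$.

\begin{theorem}\label{thm torsion}
For a very general pair $(S_1,S_2)$, the group $\CH^3(S_1\times S_2)$ contains a direct sum of infinitely many copies of~$\QQ/\ZZ$. In particular its $\ell$-torsion is infinite for every prime~$\ell$.
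\end{theorem}

This applies, for instance, to two very general quartic surfaces. The cohomology of $S_1\times S_2$ is torsion free and lies in even degrees. Hence the other Chow groups are torsion free by~\cite{Ro,MS}, and no Abel--Jacobi map detects these cycles.

Our second result has no genericity assumption, and it covers surfaces over~$\ol\QQ$. The Hodge endomorphisms of the rational transcendental lattice of a projective K3 surface~$S$ form a number field $E(S)$, which is totally real or CM~\cite{Za}. It is totally real whenever the Picard number is odd.

\begin{theorem}\label{thm unram}
Let $S$ be a complex projective K3 surface with $E(S)$ totally real, and let $\omega$ be a nonzero holomorphic $2$-form on~$S$. Let $X$ be a smooth projective complex variety, let $\Xi\in\CH^2(S\times X)$, and let $j\geq2$. We assume that
\[
(\Xi_*\omega)^j\neq0\quad\text{in }H^0(X,\Omega^{2j}_X).
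\]
Then $H^{2j}_{\nr}(X,\ZZ/\ell)$ is infinite for every prime~$\ell$.
\end{theorem}

The symplectic forms of $S^n$ and of the Hilbert scheme $S^{[n]}$ have the shape $\Xi_*\omega$, where $\Xi$ is the incidence cycle. On a moduli space of stable sheaves one uses a multiple of the class $\mathrm{ch}_2$ of a quasi-universal family~\cite[Ch.~10]{HL}. Thus Th.~\ref{thm unram} contains the following.

\begin{theorem}\label{thm HK}
Let $S$ be as in Th.~\ref{thm unram}. Let $X$ be $S^n$, or $S^{[n]}$, or a smooth projective moduli space of stable sheaves on~$S$ of dimension~$2n$. Then $H^{2j}_{\nr}(X,\ZZ/\ell)$ is infinite for $2\leq j\leq n$ and for every prime~$\ell$.
\end{theorem}

The bound $j\geq2$ is sharp, as $H^2_{\nr}(X,\ZZ/\ell)=\mathrm{Br}(X)[\ell]$ is finite. For $n\geq 2$, it follows from~\eqref{BL} and~\eqref{Bockstein} below that one of the groups $\CH^3(X)[\ell]$ and $\CH^3(X,1)/\ell$ is infinite. We do not know which. Our method does not treat the case where $E(S)$ is a CM field, and it says nothing about the quotient $\CH^3(X)/\ell$.

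\subsection{History of Question~\ref{Q}}
Both groups are finite for $i\leq2$; for $\CH^2$ this rests on the work of Merkurjev and Suslin~\cite{MS}. The torsion of zero-cycles was determined by Roitman~\cite{Ro}.

The first negative answers are due to Schoen~\cite{S1,S2}. He found an abelian threefold with infinite $\CH^2/\ell$, and hence infinite $H^3_{\nr}$. He obtained infinite torsion by multiplying it by a very general elliptic curve. Rosenschon and Srinivas~\cite{RS} treated the very general abelian threefold for large~$\ell$, and Totaro~\cite{To} did so for all~$\ell$. Both papers use Nori's idea~\cite{No} of moving the Ceresa cycle through an isogeny class. Further examples are due to Diaz~\cite{Di} and Scavia~\cite{Sca}. Schreieder~\cite{Sr} and Alexandrou~\cite{Al} deduced from~\cite{To} that Griffiths groups can have infinite torsion. See also~\cite{CS} for recent work on divisibility in Bloch--Ogus theory.

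These constructions start from a cycle on an abelian variety which is detected in cohomology of odd degree. They can reach special K3 surfaces, such as Kummer surfaces. To our knowledge, Question~\ref{Q} was open for products and Hilbert schemes of K3 surfaces of Picard number one.

We borrow three ideas. Mildenhall~\cite{Mi} and Flach~\cite{Fl} used modular units and the Eichler--Shimura relation to write the graph of Frobenius as a boundary. Bloch and Esnault~\cite{BE} used $p$-adic Hodge theory to show that a cohomology class survives at the generic point; see also~\cite{FKW}. The infinitesimal argument of~\S\ref{sec:generic} is that of Green~\cite{Gr} and Voisin. Asakura and Saito~\cite{AS} combined an argument of this kind with reduction modulo~$p$ to obtain infinite torsion over $p$-adic fields.

\subsection{Main technical results}
We work over a finitely generated field~$k$, with the Galois module
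\[
A^i(X)=\varprojlim_m H^i_{\nr}(X_{\ol k},\ZZ/\ell^m).
\]
A class $\alpha\in H^i(X_{\ol k},\Ql)$ has an image $\ol\alpha$ in $A^i(X)_\QQ=A^i(X)\otimes\QQ$.

\subsubsection{}\label{tech1}
Let $S_1$ and $S_2$ be surfaces swept out by non-isotrivial families of elliptic curves. Suppose that, modulo a large prime~$p$, the second surface and its family are the Frobenius twists of the first. The graph of Frobenius then has a class $\gamma\in H^4((S_1\times S_2)_{\ol k},\Ql)$. Our central result, Th.~\ref{thm Frobenius}, gives a class $e\in A^4(S_1\times S_2)_\QQ$ and an element $\sigma$ of inertia at~$p$ with
\[
\sigma e-e=\ol\gamma .
\]

\subsubsection{}\label{tech2}
There is a natural map from $A^4(X)$ to the Tate module of $\CH^3(X_{\ol k})$. For a generic product of two K3 surfaces, Th.~\ref{thm retraction} shows that its kernel retracts onto the global cohomology classes, rationally and compatibly with the Galois action.

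\subsection{Outline of the strategy}
A class defined outside a subset of codimension two is unramified. We remove from $S_1\times S_2$ the surface swept out by the graphs of all $p$-isogenies between members of the two families. These isogenies are parametrised by a Hecke curve, and one component of its reduction modulo~$p$ sweeps out the graph of Frobenius.

The Hecke curve is not modular in general, so the Manin--Drinfeld theorem does not provide a unit which singles out this component. We use instead an $\ell$-adic class with prescribed residues. It exists because every component of the reduction contains a smooth cusp. This proves~\S\ref{tech1}.

Suppose that $H^4_{\nr}(S_1\times S_2,\ZZ/\ell)$ is finite. Then the classes $e$ span a space of finite dimension, on which almost all inertia groups act trivially. So almost all the $\ol\gamma$ vanish. When $S_1=S_2$ we rule this out with Chebotarev's theorem and Hodge--Tate theory, and this leads to Th.~\ref{thm unram}. For Th.~\ref{thm torsion} we apply the retraction of~\S\ref{tech2} to the identity of~\S\ref{tech1}.

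\subsection{}
Section~\ref{sec:unram} contains the formal properties of~$A^i(X)$. Section~\ref{sec:Hecke} establishes~\S\ref{tech1}, and Section~\ref{sec:generic} establishes~\S\ref{tech2}. The theorems are deduced in Section~\ref{sec:proof}. The input from Hodge--Tate theory is in Appendix~\ref{app}.

\section{Unramified classes and inertia groups}\label{sec:unram}

This section sets up notation. It also turns a finiteness assumption into a statement about inertia groups, through Lemmas~\ref{lem Tate} and~\ref{lem inertia}.

We fix a prime~$\ell$ and write $\Lambda_m=\ZZ/\ell^m$. Let $k\subset\CC$ be a finitely generated field, let $\ol k$ be its algebraic closure in~$\CC$, and let $\Gamma=\Gal(\ol k/k)$. Unless another base is displayed, the cohomology and the Chow groups of a $k$-variety are taken over~$\ol k$. We fix a generator of $\Zl(1)$ and write Tate twists only where they matter.

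\subsection{The modules $A^i(X)$}
Let $X$ be smooth and geometrically connected. Then $H^i_{\nr}(X,\Lambda_m)$ is the group of classes in $H^i(\ol k(X),\Lambda_m)$ with zero residue along every prime divisor of~$X_{\ol k}$. We use this definition also when $X$ is not proper. As in the introduction, $A^i(X)$ is the limit of these groups, and $\alpha\mapsto\ol\alpha$ is the map $H^i(X,\Ql)\to A^i(X)_\QQ$. This map kills the classes supported on a divisor. By definition,
\begin{equation}\label{purity}
A^i(X\smallsetminus Z)=A^i(X)\quad\text{if }\operatorname{codim}Z\geq2.
\end{equation}
An unramified class on $\PP^1\times X$ comes from $\ol k(X)$, so that
\begin{equation}\label{ruled}
H^i_{\nr}(\PP^1\times X,\Lambda_m)=0\quad\text{for }i>\dim X.
\end{equation}

\begin{lem}\label{lem Tate}
The $\Zl$-module $A^i(X)$ is torsion free, and $A^i(X)/\ell^m$ injects into $H^i_{\nr}(X,\Lambda_m)$. If $H^i_{\nr}(X,\ZZ/\ell)$ is finite, then $A^i(X)$ has finite rank.
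\end{lem}
\begin{proof}
For a field $F\supset\ol k$, the groups $H^*(F,\Ql/\Zl)$ are divisible by the norm residue theorem~\cite{Vo}. Hence $H^*(F,\Lambda_m)$ is their $\ell^m$-torsion. We apply this to $\ol k(X)$ and to the function fields of the divisors. It shows that $A^i(X)$ is the Tate module of $H^i_{\nr}(X,\Ql/\Zl)$, and the assertions follow.
\end{proof}

\subsection{Correspondences}\label{sec:corr}
Unramified cohomology has cup products and pull-backs. For smooth projective varieties it is a birational invariant, and it is preserved by corestriction along generically finite dominant rational maps.

Let $X$ and $X'$ be smooth and projective, and let $Z\subset X\times X'$ be an irreducible subvariety of dimension $\dim X'$. If $Z$ dominates $X'$, we define $Z_*:A^i(X)\to A^i(X')$ as pull-back to a desingularisation of~$Z$ followed by corestriction. Otherwise we put $Z_*=0$. We extend this linearly to cycles. Then $Z_*\ol\alpha=\ol{Z_*\alpha}$, and $Z_*$ is $\Gamma$-equivariant if these choices are defined over~$k$.

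\subsection{Places}
A \emph{model} is a finitely generated ring $R\subset k$ which contains $1/\ell$ and has fraction field~$k$. Any two models lie in a third. For a prime~$p$ we write $W=W(\ol\FF_p)$ and $K=W[1/p]$. A \emph{place of~$R$} is an embedding $v:\ol k\to\ol K$, for some~$p$, such that $v(R)\subset W$. Its \emph{inertia group} $I_v$ is the image of $\Gal(\ol K/K)$ in~$\Gamma$. This group acts trivially on $\Zl(1)$.

A smooth $k$-variety $U$ extends, together with a normal crossings compactification, to a scheme $\cU$ over some model. At every place of this model we have the specialisation isomorphisms
\begin{equation}\label{specialisation}
H^i(U,\Ql)\xleftarrow{\ \sim\ }H^i(\cU_W,\Ql)\xrightarrow{\ \sim\ }H^i(\cU_s,\Ql),
\end{equation}
where $\cU_s$ is the fibre over~$\ol\FF_p$. In particular $I_v$ acts trivially on $H^i(U,\Ql)$.

\begin{defini}
We denote by $V^i(X)\subset A^i(X)_\QQ$ the subspace of the classes $e$ with the following property: there is a model $R$, depending on~$e$, such that $I_v$ fixes $e$ for every place $v$ of~$R$.
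\end{defini}

These subspaces are preserved by cup products and by $\Gamma$-equivariant maps. By~\eqref{purity} and~\eqref{specialisation}, the image of $H^i(X\smallsetminus Z,\Ql)$ lies in $V^i(X)$ for every closed $k$-subvariety $Z$ of codimension at least two.

\begin{lem}\label{lem inertia}
Let $V_0\subset V^i(X)$ be a subspace of finite codimension. There is a model $R$ such that
\[
(\sigma-1)V^i(X)=(\sigma-1)V_0
\]
for every place $v$ of~$R$ and every $\sigma\in I_v$.
\end{lem}
\begin{proof}
Choose a basis of a complement of~$V_0$. Take for $R$ a model containing the models attached to its finitely many members.
\end{proof}

\begin{lem}\label{lem lift}
Let $R$ be a model which is \'etale over a polynomial ring $\ZZ[t_1,\dots,t_n]$. Every homomorphism $R\to\ol\FF_p$ is the reduction of a place of~$R$.
\end{lem}
\begin{proof}
The residue classes of $W$ are uncountable, so we can lift the images of the $t_j$ to algebraically independent elements. Hensel's lemma then gives a map $R\to W$. It is injective, because every nonzero element of $R$ divides a nonzero element of $\ZZ[t_1,\dots,t_n]$. We extend it to~$\ol k$.
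\end{proof}

\section{Hecke correspondences and the graph of Frobenius}\label{sec:Hecke}

The aim of this section is Th.~\ref{thm Frobenius}, which supplies all the classes used in this article. It applies to any surface swept out by elliptic curves of varying modulus.

\subsection{Elliptic covers}
We use the fine moduli scheme $Y_1(5)$ over $\ZZ[1/5]$, and its compactification $X_1(5)$.

\begin{defini}
An \emph{elliptic cover} of a smooth projective surface $S$ consists of the following.
\begin{enumerate}
\item A finite morphism $f:B\to X_1(5)$ from a smooth projective geometrically connected curve. We write $B^\circ=f^{-1}(Y_1(5))$.
\item A dominant rational map $h:Y^\circ\dashrightarrow S$, where $Y^\circ\to B^\circ$ is the pull-back of the universal elliptic curve.
\end{enumerate}
\end{defini}

\begin{proposition}\label{prop cover}
A projective K3 surface over an algebraically closed field of characteristic zero has an elliptic cover.
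\end{proposition}
\begin{proof}
By~\cite[Th.~A]{CG}, the surface contains a one-parameter family of curves of geometric genus one whose normalisations vary in moduli. After a finite base change, the family of normalisations acquires an origin and a point of order~$5$.
\end{proof}

Now let $S_1$ and $S_2$ be smooth projective surfaces over~$k$, with elliptic covers $(B_i,f_i,h_i)$ defined over~$k$. We extend these data over a model.

A \emph{Frobenius place} is a place $v$ together with an isomorphism between the reduction of $(S_2,B_2,f_2,h_2)$ and the Frobenius twist of the reduction of $(S_1,B_1,f_1,h_1)$. At such a place, the relative Frobenius is a morphism $\Fr:S_{1,s}\to S_{2,s}$. By~\eqref{specialisation}, its graph defines a class
\[
\gamma_v\in H^4(S_1\times S_2,\Ql).
\]

\begin{theorem}\label{thm Frobenius}
There is a model $R$ with the following property. For every Frobenius place $v$ of~$R$, there exist $e\in V^4(S_1\times S_2)$ and $\sigma\in I_v$ such that $\sigma e-e=\ol\gamma_v$.
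\end{theorem}

\subsection{Removing the singular fibres}
Let $Y_i\to B_i$ be the minimal elliptic surface which compactifies $Y_i^\circ$. The components of $Y_i\smallsetminus Y_i^\circ$ are rational curves. Put
\[
Y=Y_1\times Y_2,\qquad Y^\circ=Y_1^\circ\times Y_2^\circ,\qquad
\epsilon=\tfrac14(1-\iota_1)(1-\iota_2),
\]
where $\iota_i$ is inversion in the fibres of the $i$-th factor.

\begin{lem}\label{lem open}
The following hold.
\begin{enumerate}
\item\label{open1} The subspace $A^4(Y)_\QQ$ has finite codimension in $A^4(Y^\circ)_\QQ$.
\item\label{open2} The operator $\epsilon$ is the identity on $A^4(Y)_\QQ$.
\item\label{open3} The operator $\epsilon$ is zero on $H^5(Y^\circ,\Ql)$.
\end{enumerate}
\end{lem}
\begin{proof}
Up to exchanging the factors, a component of $Y\smallsetminus Y^\circ$ has a dense open subset $L\times Y_2^\circ$ which meets no other component, where $L$ is open in~$\PP^1$. The residues form a complex~\cite{BO}, so the residue of a class of $A^4(Y^\circ)$ lies in $A^3(L\times Y_2^\circ)$. By Lemma~\ref{lem Tate}, assertion~\eqref{open1} will follow if $H^3_{\nr}(L\times Y_2^\circ,\ZZ/\ell)$ is finite. We take residues along $\{c\}\times Y_2^\circ$, for the finitely many $c\in\PP^1\smallsetminus L$. They lie in the finite group $\mathrm{Br}(Y_2^\circ)[\ell]$, and they determine the class by~\eqref{ruled}.

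The quotient $Y/\iota_1$ is birational to $\PP^1\times B_1\times Y_2$. Thus $1+\iota_1$ factors through $A^4(\PP^1\times B_1\times Y_2)$, which is zero by~\eqref{ruled}. The same holds for~$\iota_2$, and this proves~\eqref{open2}.

The part of $H^n(Y_i^\circ,\Ql)$ on which $\iota_i=-1$ is the cohomology in degree $n-1$ of a local system on the affine curve~$B_i^\circ$. It vanishes for $n>2$. The K\"unneth formula gives~\eqref{open3}.
\end{proof}

We now choose the model $R$ of Th.~\ref{thm Frobenius}. We require that $1/5\in R$, and the following.
\begin{itemize}
\item The $S_i$, $B_i$ and $Y_i$ extend to smooth projective $R$-schemes. Each $h_i$ extends to a finite \'etale map between open subschemes which are dense in every fibre.
\item Each $f_i$ extends to a finite flat morphism. The reduced inverse image of the cusps is \'etale over~$R$, and the ramification indices along it are invertible in~$R$.
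\item The isomorphisms~\eqref{specialisation} hold for these schemes and open subschemes, for the $Y_i^\circ$, and for their products.
\item The conclusion of Lemma~\ref{lem inertia} holds for $V^4(Y)\subset V^4(Y^\circ)$. This is possible by Lemma~\ref{lem open}\,\eqref{open1}.
\end{itemize}
We fix a Frobenius place $v$ of~$R$, with residue characteristic~$p$. Script letters will denote schemes over~$W$.

\subsection{The Hecke curve}
Let $\cH$ be the compactified modular curve of level $\Gamma_1(5)\cap\Gamma_0(p)$ over~$W$. Away from the cusps, it classifies an elliptic curve, a point of order~$5$, and an isogeny of degree~$p$. The source and the target of the isogeny define finite flat maps $\pi_1,\pi_2:\cH\to X_1(5)_W$. The cusps of $\cH$ are disjoint sections through its smooth locus. They form the support of the inverse image of the cusps under either map. For these facts see~\cite[Ch.~V and~VII]{DR}.

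We define
\[
\cC_0=\cB_1\times_{f_1,\pi_1}\cH\times_{\pi_2,f_2}\cB_2 .
\]
It is finite, flat and generically \'etale over~$\cH$. Let $\cC_1$ be its normalisation, which may be disconnected. Let $\cC\to\cC_1$ be the minimal desingularisation, and let $\cC^\circ\subset\cC$ be the inverse image of $Y_1(5)$.

\begin{lem}\label{lem cusps}
The complement of $\cC^\circ$ is a disjoint union of sections, which we call cusps. They pass through the smooth locus and avoid the exceptional curves of $\cC\to\cC_1$. Every non-exceptional component of $\cC_s$ meets a cusp.
\end{lem}
\begin{proof}
Let $W[[q]]$ be the completed local ring of $\cH$ at the closed point of a cusp, the cusp being $q=0$. The map $\pi_i$ pulls back an equation of a cusp of $X_1(5)$ to $u_iq^{a_i}$, with $u_i$ a unit. In suitable formal coordinates at a cusp of $\cB_i$, the map $f_i$ is $t\mapsto t^{e_i}$ with $p\nmid e_i$. So the completed local rings of $\cC_0$ above our point have the form
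\[
W[[q]][t_1,t_2]/(t_1^{e_1}-u_1q^{a_1},\ t_2^{e_2}-u_2q^{a_2}).
\]
The unit $u_i$ is an $e_i$-th power. After inverting~$q$, this algebra is \'etale, and it splits when we adjoin $q^{1/e_1e_2}$. Its normalisation is therefore a product of rings $W[[q^{1/n}]]$. This proves the first two assertions. Finally, a component of $\cC_{1,s}$ is finite and surjective over $X_1(5)_s$, so it meets a cusp.
\end{proof}

Since $v$ is a Frobenius place, we have a morphism
\[
B_{1,s}^\circ\to\cC_{0,s},\qquad b\mapsto\bigl(b,\ \Fr:E_b\to E_b^{(p)},\ \Fr(b)\bigr),
\]
where $E_b$ is the fibre of $Y_{1,s}^\circ$ at~$b$, with its point of order~$5$. The image is dense in a component of $\cC_{0,s}$. We choose a component $\Phi$ of $\cC_s$ which dominates it.

\begin{proposition}\label{prop chi}
There is a class $\chi\in H^1(\cC^\circ_K,\Ql(1))$ whose boundary in $H^2_{\cC_s^\circ}(\cC^\circ,\Ql(1))$ is the class of $\Phi+D$, where $D$ is a rational combination of exceptional curves.
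\end{proposition}
\begin{proof}
The intersection matrix of the exceptional curves is negative definite. So we can choose $D$ such that $\Phi+D$ has degree zero on each of them. By Lemma~\ref{lem cusps}, there is then a rational combination $D'$ of cusps such that $\Phi+D+D'$ has degree zero on every component of~$\cC_s$.

By proper base change, a class in $H^2(\cC,\Ql(1))$ is determined by its degrees on these components. Hence $\Phi+D+D'$ has class zero on~$\cC$, and $\Phi+D$ has class zero on~$\cC^\circ$. The localisation sequence gives~$\chi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm Frobenius}}
Let $\cE=\cY_1^\circ\times_{\cB_1^\circ}\cC^\circ$. It is an elliptic curve over $\cC^\circ$, and thus a regular scheme of dimension three. The universal isogeny $\phi$ defines a projective morphism
\[
g:\cE\to\cY^\circ=\cY_1^\circ\times_W\cY_2^\circ,\qquad(y,c)\mapsto(y,\phi_c(y)).
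\]
Let $Z$ be the union of the translates of $g(\cE_K)$ under the group generated by $\iota_1$ and~$\iota_2$. The generic fibre of $\cC_0$ and the isogeny $\phi$ are defined over~$k$. So we may regard $Z$ as a closed $k$-subvariety of $Y^\circ$, of codimension two. We put $U=Y^\circ\smallsetminus Z$.

\subsubsection{A class with residue the graph of Frobenius}
A projective morphism between regular $W$-schemes has a Gysin map. This map is compatible with localisation sequences and with the push-forward of cycles~\cite[\S2]{Ri}. We pull back $\chi$ to $\cE_K$ and define
\[
\xi=\epsilon\,g_*\chi\in H^5(Y^\circ_K,\Ql(3)).
\]
By construction, $\xi$ vanishes on~$U_K$.

Let $\gamma\in H^4(Y,\Ql)$ be the class of the closure of the graph of $\Fr:Y^\circ_{1,s}\to Y^\circ_{2,s}$. The part of $\cE$ above $\Phi$ is mapped by $g$ onto this graph, with some degree $n\geq1$. The part above an exceptional curve is contracted to a curve. By Prop.~\ref{prop chi}, the residue of $\xi$ in $H^4(Y^\circ_s,\Ql(2))$ is therefore $n\,\epsilon\gamma$.

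\subsubsection{The action of inertia}
The group $I=\Gal(\ol K/K)$ has cohomological dimension one. For $X=Y^\circ$ and for $X=U$, we thus have compatible exact sequences
\[
0\to H^1\bigl(I,H^4(X,\Ql(3))\bigr)\to H^5(X_K,\Ql(3))\to H^5(X,\Ql(3)).
\]
For $X=Y^\circ$, the class $\xi$ lies in the left-hand group, by Lemma~\ref{lem open}\,\eqref{open3}.

Let $t:I\to\Zl(1)$ be the Kummer character of~$p$. The group $I$ acts trivially on $H^4(Y^\circ,\Ql)$. So $\xi$ is the homomorphism $\sigma\mapsto t(\sigma)\beta$, for some $\beta\in H^4(Y^\circ,\Ql(2))$. Up to sign, this is the cup product of $t$ with the extension of $\beta$ to $\cY^\circ$ given by~\eqref{specialisation}, and its residue is the specialisation of~$\beta$. Hence $\beta=\pm n\,\epsilon\gamma$.

On $U$ this cocycle becomes a coboundary. We choose $\sigma$ with $t(\sigma)\neq0$ and rescale. This gives $e_1\in H^4(U,\Ql)$ such that
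\[
\sigma e_1-e_1=\epsilon\gamma|_U .
\]
We have $\ol e_1\in V^4(Y^\circ)$, because $Z$ has codimension two. We have $\epsilon\ol\gamma=\ol\gamma$, by Lemma~\ref{lem open}\,\eqref{open2}. The last condition on $R$ now gives $e_2\in V^4(Y)$ with $\sigma e_2-e_2=\ol\gamma$.

\subsubsection{Descent to $S_1\times S_2$}
Where it is finite and \'etale, the map $h_1\times h_2$ pushes the graph of Frobenius forward to $\deg(h_1)$ times the graph of Frobenius. Traces commute with~\eqref{specialisation}. So the corestriction of $\ol\gamma$ is $\deg(h_1)\,\ol\gamma_v$. We take for $e$ the corestriction of $e_2/\deg(h_1)$. \qed

\section{Higher Chow cycles on a generic product}\label{sec:generic}

An unramified class of degree four gives a torsion cycle of codimension three. This cycle vanishes when the class is accounted for by a higher Chow cycle. Th.~\ref{thm retraction} describes the Galois action on such classes for a generic product of K3 surfaces.

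\subsection{From unramified classes to torsion cycles}
Let $X$ be smooth and projective. Let $\mathcal K$ be the derived direct image of $\mu_{\ell^m}^{\otimes3}$ from the \'etale site to the Zariski site. By~\cite{Vo}, the motivic complex $\Lambda_m(3)$ is $\tau_{\leq3}\mathcal K$. Moreover $H^4(X,\tau_{\geq4}\mathcal K)=H^4_{\nr}(X,\Lambda_m(3))$. Writing $H_M$ for motivic cohomology, we have exact sequences
\begin{gather}
H^4(X,\Lambda_m(3))\to H^4_{\nr}(X,\Lambda_m(3))\xrightarrow{\ \delta\ }H^5_M(X,\Lambda_m(3)),\label{BL}\\
0\to\CH^3(X,1)/\ell^m\to H^5_M(X,\Lambda_m(3))\to\CH^3(X)[\ell^m]\to0.\label{Bockstein}
\end{gather}
In the limit we obtain a $\Gamma$-equivariant map
\[
b:A^4(X)(3)\to T_\ell\CH^3(X).
\]
We denote its kernel by~$A_0$.

We call an element of $A^4(X)(3)$ \emph{motivic} if it has the form $\ol e$, where
\begin{itemize}
\item $e\in H^4(X\smallsetminus Z,\Zl(3))$, for a closed $Z\subset X_{\ol k}$ of codimension at least two;
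\item the boundary of $e$ in $H^5_Z(X,\Zl(3))$ is the class $\cl(z)$ of some $z\in H^5_{M,Z}(X,\ZZ(3))$.
\end{itemize}

\begin{lem}\label{lem approx}
Assume that $H^5(X,\Zl)=0$. Then every $a\in A_0$ is an $\ell$-adic limit of motivic elements.
\end{lem}
\begin{proof}
Fix $m$. By~\eqref{Bockstein}, the class $\delta(a)$ is the reduction of an element of $\CH^3(X,1)$. A cycle of codimension three on $X\times\mathbb A^1$ lies above a closed subset $Z$ of codimension at least two. So this element comes from some $z\in H^5_{M,Z}(X,\ZZ(3))$. Since $H^5(X,\Zl)=0$, the class $\cl(z)$ is the boundary of some $e\in H^4(X\smallsetminus Z,\Zl(3))$.

We claim that $\delta(\ol e)=\delta(a)$. We compute with flasque resolutions of $\tau_{\leq3}\mathcal K\to\mathcal K\to\tau_{\geq4}\mathcal K$. A cocycle representing $e$ extends to a cochain $\tilde e$ on~$X$. After changing $\tilde e$ by a cochain supported on~$Z$, we may assume that $d\tilde e$ is a cocycle of $\tau_{\leq3}\mathcal K$ representing~$z$. Then $\tilde e$ is a cocycle of $\tau_{\geq4}\mathcal K$ representing~$\ol e$, and the claim follows.

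By~\eqref{BL}, the class $a-\ol e$ agrees in $H^4_{\nr}(X,\Lambda_m(3))$ with a global class. The latter lifts to $H^4(X,\Zl(3))$, and we add the lift to~$e$. Then $a-\ol e$ is divisible by $\ell^m$, by Lemma~\ref{lem Tate}.
\end{proof}

\subsection{The generic pair}\label{sec:pair}
Let $M$ be a smooth affine geometrically connected variety over a number field~$k_0$, \'etale over the moduli stack of primitively polarised K3 surfaces of degree~$2d$. By Prop.~\ref{prop cover}, we may choose $M$ such that the generic surface has an elliptic cover over $k_0(M)$.

In the rest of this section $k=k_0(M\times M)$. The two projections give surfaces $S_1$ and $S_2$ over~$k$, with elliptic covers. We put $X=S_1\times S_2$.

Let $T_i\subset H^2(S_i,\Ql)$ be the primitive cohomology. We have
\begin{equation}\label{Kunneth}
H^4(X,\Ql)=H\oplus H',\qquad H=T_1\otimes T_2,
\end{equation}
where $H'$ is spanned by multiples of the two polarisations. Thus $H'$ maps to zero in $A^4(X)_\QQ$.

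The monodromy group of $M$ has finite index in the orthogonal group of the primitive lattice. So the geometric monodromy group of any finite extension of $k$ has Zariski closure containing $SO(T_1)\times SO(T_2)$. It acts irreducibly on~$H$. As $H^0(X,\Omega^4)\neq0$, Th.~\ref{thm HT}\,\eqref{HT2} shows that the map $H\to A^4(X)_\QQ$ is nonzero. It is therefore injective, and we regard $H(3)$ as a subspace of $A_{0,\QQ}$.

\begin{theorem}\label{thm retraction}
There is a $\Gamma$-equivariant linear map $r:A_{0,\QQ}\to H(3)$ which is the identity on~$H(3)$.
\end{theorem}

We first treat a single motivic element, and then pass to the limit.

\subsection{Infinitesimal computation}
Let $\mathbb H=\mathbb T_1\boxtimes\mathbb T_2$ be the variation of Hodge structure of weight four on $(M\times M)(\CC)$ which corresponds to~$H$.

\begin{lem}\label{lem Koszul}
The following sequence of analytic sheaves is exact:
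\[
0\to F^3\mathbb H\xrightarrow{\ \nabla\ }\Omega^1\otimes F^2\mathbb H\xrightarrow{\ \nabla\ }\Omega^2\otimes F^1\mathbb H .
\]
\end{lem}
\begin{proof}
It suffices to show that the graded pieces $\mathrm{Gr}^a_F$ of the de Rham complex of $\mathbb H$ have no cohomology in degrees $0$ and~$1$, for $a\geq3$. For one factor $\mathbb T$ on~$M$, the piece $\mathrm{Gr}_F^a$ begins with
\[
\mathbb T^{a,2-a}\to\Omega^1_M\otimes\mathbb T^{a-1,3-a}\to\Omega^2_M\otimes\mathbb T^{a-2,4-a}.
\]
By the local Torelli theorem, a generator $\omega$ of $\mathbb T^{2,0}$ maps to $\sum_{j=1}^{19}dt_j\otimes\eta_j$. Here the $t_j$ are local coordinates and the $\eta_j$ form a basis of $\mathbb T^{1,1}$. So the first map is injective for $a=2$, and by duality it is bijective for $a=1$. For $a=3$ the second map is injective, since no nonzero $1$-form has zero wedge product with every~$dt_j$.

Thus, for one factor, cohomology of degree $0$ occurs only for $a=0$, and cohomology of degree $1$ only for $a=2$. By the K\"unneth formula, the same holds for~$\mathbb H$.
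\end{proof}

\begin{proposition}\label{prop split}
A motivic element of $A^4(X)(3)$ is the sum, in $A^4(X)_\QQ(3)$, of an element of $H(3)$ and an element fixed by an open subgroup of~$\Gamma$.
\end{proposition}
\begin{proof}
Let $Z$, $z$ and $e$ be as in the definition. We may assume that $\cl(z)$ is nonzero in $H^5_Z(X,\Ql(3))$. Let $k'/k$ be a finite extension over which $Z$ and $z$ are defined.

The image of $H^4_Z(X,\Ql)$ in $H^4(X,\Ql)$ is spanned by algebraic classes. It lies in~$H'$, since $H$ has no invariants under geometric monodromy. Consider the classes of $H^4(X\smallsetminus Z,\Ql(3))$ whose boundary is a multiple of $\cl(z)$, modulo the image of $H'(3)$. They form an extension of $\Gal(\ol k/k')$-modules
\begin{equation}\label{extension}
0\to H(3)\to P\to\Ql\to0,
\end{equation}
which maps equivariantly to $A^4(X)_\QQ(3)$. It is enough to show that~\eqref{extension} splits.

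We spread $Z$ and $z$ out over a variety $M'$ with function field~$k'$, \'etale over $M\times M$. We view $M'$ as a connected complex variety through its field of constants. After shrinking~$M'$, the same construction in Betti cohomology gives an extension of variations of mixed Hodge structure
\[
0\to\mathbb H\to\mathcal P\to\QQ(-3)\to0 .
\]
Locally, we lift the generator of $\QQ(-3)$ to a holomorphic section $s$ of $F^3\mathcal P$. By Griffiths transversality, $\nabla s$ is a closed section of $\Omega^1\otimes F^2\mathbb H$. By Lemma~\ref{lem Koszul}, there is a unique section $u$ of $F^3\mathbb H$ with $\nabla u=\nabla s$. Hence the generator has, locally, a unique flat lift in $F^3\mathcal P$. These lifts glue.

So the extension of local systems splits over~$\CC$, and hence over~$\QQ$. It follows that $1\in\Ql$ has a lift to $P$ which is fixed by $\Gal(\ol k/k'\ol\QQ)$. This lift is unique, because $H$ has no invariants under that group. The group is normal in $\Gal(\ol k/k')$, so the latter also fixes the lift.
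\end{proof}

\subsection{Proof of Theorem~\ref{thm retraction}}
Let $\theta:A^4(X)_\QQ(3)\to\mathbb B$ be the map of Th.~\ref{thm HT}. We define
\[
\Theta(a)=\bigl(\tau\mapsto\theta(\tau a)\bigr),
\]
an element of the Banach space of bounded functions $\Gamma\to\mathbb B$. The map $\Theta$ is equivariant for right translation. By Th.~\ref{thm HT}, it is bounded on $A^4(X)(3)$, and it kills every element fixed by an open subgroup. It is nonzero on $H(3)$, and hence injective there.

By Prop.~\ref{prop split}, it maps the motivic elements into $\Theta(H(3))$. This $\Ql$-subspace has finite dimension, so it is closed. By Lemma~\ref{lem approx}, it contains $\Theta(A_0)$. We define $r(a)$ as the unique element of $H(3)$ with $\Theta(r(a))=\Theta(a)$. \qed

\section{Proof of the main results}\label{sec:proof}

We now combine Th.~\ref{thm Frobenius} with two sources of Frobenius places. For a generic pair they come from the graph of Frobenius on the moduli space. For a square they come from the points with prime residue field.

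\subsection{Reduction to $\ol k$}
By specialisation, the Chow groups and the unramified cohomology of $X_{\ol k}$ inject into those of~$X_\CC$. So it is enough to prove both theorems over~$\ol k$, for one arbitrary prime~$\ell$.

A very general pair lifts to a complex point of $M\times M$ which is generic over~$k_0$. It is thus obtained from the pair of~\S\ref{sec:pair} by an embedding $k\subset\CC$.

\subsection{Proof of Theorem~\ref{thm torsion}}
We keep the notation of~\S\ref{sec:pair}.

\begin{lem}\label{lem places}
Every sufficiently large model $R$ has a Frobenius place.
\end{lem}
\begin{proof}
After shrinking $M$, we extend it to an affine scheme $\cM$ over $\cO_{k_0}[1/N]$ with \'etale coordinates $t=(t_1,\dots,t_{19})$. We assume that $N$ is divisible by the discriminant of~$k_0$, and that the surface and its elliptic cover extend over~$\cM$. We may enlarge $R$ to $\cO(\cM\times\cM)[1/Q]$, for a nonzero polynomial $Q\in\ZZ[t,t']$.

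Take a large prime $p$ which splits completely in~$k_0$, and reduce $\cM$ at a prime above~$p$. As $p>\deg Q$, distinct monomials of $Q$ give distinct monomials of $Q(t,t^p)$. So $Q(t,t^p)$ is nonzero modulo~$p$. Hence there is $x\in\cM(\ol\FF_p)$ such that $(x,\Fr(x))$ is a point of $\operatorname{Spec}R$. The data at $\Fr(x)$ are the Frobenius twist of the data at~$x$. We conclude by Lemma~\ref{lem lift}.
\end{proof}

Assume for a contradiction that $T_\ell\CH^3(X)$ has finite rank. Then $V_0=V^4(X)\cap A_{0,\QQ}$ has finite codimension in $V^4(X)$. Take a model to which Lemma~\ref{lem inertia} and Th.~\ref{thm Frobenius} both apply, and take a Frobenius place $v$ of it. We obtain $e\in V_0$ and $\sigma\in I_v$ with
\[
\sigma e-e=\ol\gamma_v .
\]
The right-hand side is the component of $\gamma_v$ in~$H$, for the decomposition~\eqref{Kunneth}. We apply the retraction of Th.~\ref{thm retraction}. Since $I_v$ acts trivially on $H(3)$, we get
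\[
\ol\gamma_v=\sigma\,r(e)-r(e)=0 .
\]
Thus $\gamma_v\in H'$. An element of $H'$ induces a map $H^2(S_2,\Ql)\to H^2(S_1,\Ql)$ of rank at most two. But Frobenius induces an isomorphism, of rank~$22$. This is a contradiction.

So $T_\ell\CH^3(X)$ has infinite rank. The largest divisible subgroup of the $\ell$-primary torsion of $\CH^3(X)$ has the same Tate module. It is therefore a direct sum of infinitely many copies of $\Ql/\Zl$. As $\ell$ is arbitrary, this proves Th.~\ref{thm torsion}. \qed

\subsection{Proof of Theorem~\ref{thm unram}}
We choose an elliptic cover of~$S$, by Prop.~\ref{prop cover}. We also choose a cycle $\Psi$ on $S\times S\times X$ which represents $p_{13}^*\Xi\cdot p_{23}^*\Xi$. It has dimension $\dim X$, and for $a,a'\in H^2(S,\Ql)$ we have
\[
\Psi_*(a\otimes a')=\Xi_*a\cup\Xi_*a' .
\]
Let $k$ be a finitely generated field of definition for all these objects. Let $T\subset H^2(S,\Ql)$ be the transcendental part, and let $\rho:\Gamma\to GL(T)$ be the Galois representation. We identify $\End(T)$ with $T\otimes T$ through the intersection form.

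\subsubsection{The span of the Galois image}
Let $E=E(S)$. Its elements are self-adjoint, and the Hodge group of $S$ is the special orthogonal group of a quadratic space over~$E$, by~\cite{Za}. This space has dimension at least three~\cite[Lem.~3.2]{vG}.

The Mumford--Tate conjecture holds for K3 surfaces, by work of Tankeev and Andr\'e; see~\cite{An,Mo}. So, after enlarging~$k$, the Zariski closure of $\rho(\Gamma)$ is the Mumford--Tate group over~$\Ql$. The eigenspaces of $E$ in $T\otimes\ol\QQ_\ell$ are then irreducible and pairwise non-isomorphic. By Burnside's theorem,
\begin{equation}\label{span}
\text{the $\Ql$-span of $\rho(\Gamma)$ is }\End_E(T).
\end{equation}

\subsubsection{Vanishing of the Frobenius classes}
Assume for a contradiction that $H^{2j}_{\nr}(X,\ZZ/\ell)$ is finite. By Lemma~\ref{lem Tate}, the space $V^{2j}(X)$ has finite dimension. By Lemma~\ref{lem inertia} with $V_0=0$, there is a model $R$ whose inertia groups act trivially on it. We enlarge $R$ so that they also act trivially on $H^{2j-4}(X,\Ql)$, so that Th.~\ref{thm Frobenius} applies with $S_1=S_2=S$, and so that $R$ is \'etale over a polynomial ring.

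Consider a closed point of $\operatorname{Spec}R$ with prime residue field. By Lemma~\ref{lem lift}, it is the reduction of a place~$v$. Data defined over $\FF_p$ are their own Frobenius twist, so $v$ is a Frobenius place. The component of $\gamma_v$ in $T\otimes T$ is the image $\rho(\Fr_v)$ of a geometric Frobenius element. The other components are supported on divisors.

Let $e$ and $\sigma$ be given by Th.~\ref{thm Frobenius}, and let $\beta\in H^{2j-4}(X,\Ql)$. By~\S\ref{sec:corr}, the class $\Psi_*e\cup\ol\beta$ lies in $V^{2j}(X)$. Hence
\[
0=(\sigma-1)(\Psi_*e\cup\ol\beta)=\Psi_*\ol\gamma_v\cup\ol\beta .
\]
Let $N$ be the kernel of $H^{2j}(X,\Ql)\to A^{2j}(X)_\QQ$. We have shown that
\begin{equation}\label{in kernel}
\Psi_*(u)\cup H^{2j-4}(X,\Ql)\subset N
\end{equation}
for $u=\rho(\Fr_v)$. These elements are dense in $\rho(\Gamma)$, by Chebotarev's theorem for schemes of finite type over~$\ZZ$: the points whose residue field is not prime have density zero~\cite[Ch.~9]{Se}. By~\eqref{span}, the inclusion~\eqref{in kernel} holds for every $u\in\End_E(T)$.

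\subsubsection{Conclusion}
We use the Hodge--Tate decomposition, with the notation of Appendix~\ref{app}. Let $w\in T\otimes C$ span the top summand of $H^2(S,\Ql)\otimes C$. The field $E$ commutes with~$\Gamma$, so $w$ is an eigenvector of~$E$. Since $E$ is self-adjoint, the map $x\mapsto\langle x,w\rangle w$ commutes with~$E$. That is, $w\otimes w$ lies in $\End_E(T)\otimes C$. By~\eqref{in kernel},
\[
(\Xi_*w)^j=\Psi_*(w\otimes w)\cup(\Xi_*w)^{j-2}\in N\otimes C .
\]
The Hodge--Tate decomposition is compatible with cup products and with algebraic correspondences~\cite{Fa}. So this class lies in the top summand of $H^{2j}(X,\Ql)\otimes C$, and it corresponds to a nonzero multiple of $(\Xi_*\omega)^j$. This contradicts Th.~\ref{thm HT}\,\eqref{HT2}, and Th.~\ref{thm unram} is proved. \qed

\appendix

\section{The Hodge--Tate map at the generic point}\label{app}

We prove the form of the argument of Bloch and Esnault~\cite{BE} which was used above. We work at a Gauss point, so that no assumption on the reduction at $\ell$ is needed. The ingredients are standard, and we claim no novelty for them.

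Let $X$ be a smooth projective geometrically connected variety of dimension $n$ over~$k$. We fix an embedding $\ol k\subset\ol\QQ_\ell$, and we denote by $C$ the completion of~$\ol\QQ_\ell$. The Hodge--Tate decomposition~\cite{Fa} reads
\[
H^i(X,\Ql)\otimes C=\bigoplus_a H^{i-a}(X,\Omega^a)\otimes C(-a).
\]
We call the summand with $a=i$ the \emph{top summand}.

\begin{theorem}\label{thm HT}
There are a $C$-Banach space $\mathbb B$ and a $\Ql$-linear map $\theta:A^i(X)_\QQ\to\mathbb B$ with the following properties.
\begin{enumerate}
\item\label{HT1} It is bounded on $A^i(X)$.
\item\label{HT2} The $C$-linear extension of $\alpha\mapsto\theta(\ol\alpha)$ is injective on the top summand of $H^i(X,\Ql)\otimes C$.
\item\label{HT3} For $a\neq i$, it kills every element of $A^i(X)_\QQ(a)$ which is fixed by an open subgroup of~$\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L\subset\ol\QQ_\ell$ be a finite extension of $\Ql$ which contains~$k$, and over which $X$ has a point. A small neighbourhood of this point is a closed polydisc, with coordinates $t_1,\dots,t_n$ defined over~$L$. After rescaling them, we get an affinoid open subset $\mathbb U=\{|t_1|=\dots=|t_n|=1\}$ of $X_C^{\mathrm{an}}$. For $f\in\cO_C\langle t^{\pm1}\rangle$ of Gauss norm one, put
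\[
\mathbb U_f=\{|f|=1\},\qquad R_f=\cO_C\langle t^{\pm1},1/f\rangle .
\]
For a subset $J\subset\{1,\dots,n\}$ of size~$i$, let $\kappa_J$ be the cup product of the Kummer classes of the $t_j$ with $j\in J$. Consider the map
\[
c:\bigoplus_J R_f/\ell^m\to H^i(\mathbb U_f,\cO^+/\ell^m)(i),\qquad(y_J)\mapsto\sum_Jy_J\kappa_J .
\]

The kernel and the cokernel of $c$ are killed by~$\ell^2$. This is Faltings' local computation; see~\cite[Lem.~4.5, 5.5 and~5.6]{Sz1}. Indeed, adjoining all $\ell$-power roots of the $t_j$ gives an affinoid perfectoid cover with group $\Zl(1)^n$. So the target of $c$ is almost isomorphic to the cohomology of this group with values in $\bigoplus_\nu t^\nu R_f/\ell^m$, where $\nu$ runs through $(\ZZ[1/\ell]\cap[0,1))^n$. The term $\nu=0$ gives the source of~$c$. The other terms have cohomology killed by $\zeta_\ell-1$.

Given $x$ in the target, we write $\ell^2x=c(y)$ and send $x$ to $\ell^2y$. This is a well-defined homomorphism. It is compatible with changes of $m$ and of~$f$, and with the action of $\Gal(\ol\QQ_\ell/L)$.

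Every dense Zariski open subset of $X_{\ol k}$ contains some~$\mathbb U_f$. We pass to the colimit over~$f$, and then to the limit over~$m$. Let $\mathbb F$ be the completion of $C(t_1,\dots,t_n)$ for the Gauss norm. We obtain a $\Gal(\ol\QQ_\ell/L)$-equivariant map
\[
\theta:A^i(X)\to\mathbb B=\bigoplus_J\mathbb F(-i)
\]
with values in the unit ball. This gives~\eqref{HT1}.

The Hodge--Tate spectral sequence has an edge map
\[
H^i(X,\Ql)\otimes C\to H^0(X,\Omega^i)\otimes C(-i).
\]
It is defined through the local identification of $\kappa_J$ with $\bigwedge_{j\in J}d\log t_j$, and it is surjective because the spectral sequence degenerates~\cite[\S3.3]{Sz2}. Being equivariant, it is an isomorphism on the top summand. For a global class~$\alpha$, the vector $\theta(\ol\alpha)$ is $\ell^4$ times the vector of coordinates of the resulting form on~$\mathbb U$. A nonzero form on $X$ stays nonzero on~$\mathbb U$, and $C\langle t^{\pm1}\rangle$ injects into~$\mathbb F$. This proves~\eqref{HT2}.

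Finally, $\ol\FF_\ell(t)=\ol\FF_\ell\otimes\FF_\ell(t)$. So, by lifting an $\FF_\ell$-basis of $\FF_\ell(t)$ to $\Ql(t)$, we obtain an orthonormal $C$-basis of $\mathbb F$ made of Galois invariant vectors. By Tate's theorem~\cite{Ta}, an open subgroup of $\Gal(\ol\QQ_\ell/L)$ has no nonzero invariants in $C(a-i)$ when $a\neq i$. Applying this to each coordinate gives~\eqref{HT3}.
\end{proof}

\begin{thebibliography}{FKW}

\bibitem[Al]{Al} T.~Alexandrou, \emph{Torsion in Griffiths groups}, arXiv:2303.04083.
\bibitem[An]{An} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. 305 (1996).
\bibitem[AS]{AS} M.~Asakura, S.~Saito, \emph{Surfaces over a $p$-adic field with infinite torsion in the Chow group of $0$-cycles}, Algebra Number Theory 1 (2007).
\bibitem[BE]{BE} S.~Bloch, H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996).
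\bibitem[BO]{BO} S.~Bloch, A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974).
\bibitem[CG]{CG} X.~Chen, F.~Gounelas, \emph{Curves of maximal moduli on K3 surfaces}, Forum Math. Sigma 10 (2022).
\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. 58, Part~1 (1995).
\bibitem[CS]{CS} J.-L.~Colliot-Th\'el\`ene, S.~Schreieder, \emph{Divisibility phenomena in motivic Bloch--Ogus theory}, arXiv:2605.22494.
\bibitem[DR]{DR} P.~Deligne, M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349 (1973).
\bibitem[Di]{Di} H.~Diaz, \emph{Nondivisible cycles on products of very general abelian varieties}, J. Algebraic Geom. 30 (2021).
\bibitem[Fa]{Fa} G.~Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988).
\bibitem[FKW]{FKW} B.~Farb, M.~Kisin, J.~Wolfson, \emph{Essential dimension via prismatic cohomology}, Duke Math. J. 173 (2024).
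\bibitem[Fl]{Fl} M.~Flach, \emph{A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. 109 (1992).
\bibitem[vG]{vG} B.~van Geemen, \emph{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math. J. 56 (2008).
\bibitem[Gr]{Gr} M.~Green, \emph{Griffiths' infinitesimal invariant and the Abel--Jacobi map}, J. Differential Geom. 29 (1989).
\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.
\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[MS]{MS} A.~Merkurjev, A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR 46 (1982).
\bibitem[Mi]{Mi} S.~Mildenhall, \emph{Cycles in a product of elliptic curves, and a group analogous to the class group}, Duke Math. J. 67 (1992).
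\bibitem[Mo]{Mo} B.~Moonen, \emph{On the Tate and Mumford--Tate conjectures in codimension $1$ for varieties with $h^{2,0}=1$}, Duke Math. J. 166 (2017).
\bibitem[No]{No} M.~Nori, \emph{Cycles on the generic abelian threefold}, Proc. Indian Acad. Sci. Math. Sci. 99 (1989).
\bibitem[Ri]{Ri} J.~Riou, \emph{Classes de Chern, morphismes de Gysin, puret\'e absolue}, Expos\'e XVI in Ast\'erisque 363--364 (2014).
\bibitem[Ro]{Ro} A.~Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).
\bibitem[RS]{RS} A.~Rosenschon, V.~Srinivas, \emph{The Griffiths group of the generic abelian $3$-fold}, in Cycles, motives and Shimura varieties, Tata Inst. Fund. Res., 2010.
\bibitem[Sca]{Sca} F.~Scavia, \emph{Varieties over $\ol\QQ$ with infinite Chow groups modulo almost all primes}, arXiv:2307.05729.
\bibitem[S1]{S1} C.~Schoen, \emph{On certain exterior product maps of Chow groups}, Math. Res. Lett. 7 (2000).
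\bibitem[S2]{S2} C.~Schoen, \emph{Complex varieties for which the Chow group mod $n$ is not finite}, J. Algebraic Geom. 11 (2002).
\bibitem[Sz1]{Sz1} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
\bibitem[Sz2]{Sz2} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current developments in mathematics 2012, Int. Press, 2013.
\bibitem[Sr]{Sr} S.~Schreieder, \emph{Infinite torsion in Griffiths groups}, arXiv:2011.15047.
\bibitem[Se]{Se} J.-P.~Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.
\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.
\bibitem[To]{To} B.~Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. 183 (2016).
\bibitem[Za]{Za} Yu.~Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).

\end{thebibliography}

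\end{document}
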